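\documentclass{amsart}
\usepackage{amssymb,tikz-cd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}\newcommand{\Gm}{\mathbb G_m}\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}\newcommand{\ZZ}{\mathcal Z}\newcommand{\Ss}{\mathcal S}
\newcommand{\fZ}{\mathfrak Z}\newcommand{\fS}{\mathfrak S}
\newcommand{\he}{\mathfrak h}\newcommand{\ttt}{\mathfrak t}
\newcommand{\bb}{\mathfrak b}\newcommand{\uu}{\mathfrak u}
\newcommand{\Hs}{\mathrm H}\newcommand{\Gs}{\mathrm G}\newcommand{\Ts}{\mathrm T}
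\newcommand{\Bs}{\mathrm B}\newcommand{\Ls}{\mathrm L}\newcommand{\Ns}{\mathrm N}
\newcommand{\Ps}{\mathrm P}\newcommand{\U}{\mathrm U}\newcommand{\W}{\mathrm W}
\newcommand{\DB}{\underline\Omega}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\pt}{pt}

\title[Equivariant cohomology as a zero scheme]{Equivariant cohomology as a zero scheme:\\ integral coefficients and singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hausel and Rychlewicz showed that the complex equivariant cohomology of a smooth projective variety with a regular action is the ring of functions on a zero scheme over the Kostant section. We extend their theorem in two directions.

First, we prove it integrally after inverting the torsion primes of the group, and we show that each of these primes has to be inverted. At a torsion prime the Kostant section becomes a stack. The cohomology of the zero stack is then equivariant Hodge cohomology, and it is the second page of a spectral sequence converging to singular equivariant cohomology.

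Second, over $\C$, we allow arbitrary singularities and assume no smooth ambient variety. The zero scheme is always homeomorphic to the spectrum of equivariant cohomology. Its reduction is isomorphic to that spectrum for varieties with quotient, toric or normal crossing singularities, and for affine Schubert varieties. This can fail for rational singularities.
\end{abstract}

\maketitle

\section{Introduction}

The zeros of a vector field carry a good deal of global information. By the Poincar\'e--Hopf theorem they determine the Euler characteristic. Carrell and Lieberman \cite{CL} proved that if a vector field on a smooth projective variety $X$ has a finite nonempty zero scheme, then $H^*(X;\C)$ is an associated graded of its coordinate ring. Akyildiz and Carrell \cite{AC} showed that the filtration splits when a $\C^\times$-action rescales the vector field. Brion and Carrell \cite{BC} then deformed the zero scheme into the spectrum of $\C^\times$-equivariant cohomology.

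Hausel and Rychlewicz \cite{HR} extended this to \emph{principally paired} groups $\Hs$, a class which contains the reductive groups and their parabolic subgroups. Such a group comes with a regular nilpotent $e$ in its Lie algebra $\he$, and with a Kostant section $\Ss\subset\he$ through $e$. Let $\Hs$ act on a smooth projective variety $X$, and let $\ZZ_\Ss\subset\Ss\times X$ be the zero scheme of the vector fields given by $\Ss$. If $e$ has finitely many zeros, then
\begin{equation}\label{HRthm}
\ZZ_\Ss\cong\Spec H^*_\Hs(X;\C).
\end{equation}
This is the main theorem of the thesis \cite[Theorem 1.3]{R1}. In \cite[Chapter 6]{R1} and \cite{R2} the assumption on $e$ is weakened. These works also treat singular subvarieties of such an $X$, where the reduced zero scheme recovers the subring generated by Chern classes.

All these results use complex coefficients, and they all need a smooth variety with a suitable action. We address the two restrictions in turn. Principally paired groups make sense over any noetherian ring $k$ (Definition \ref{defpp}), and so does regularity.

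\begin{definition}
An action of $\Hs$ on a projective $k$-scheme is \emph{regular} if the zero scheme of $e$ is finite over $k$.
\end{definition}

For example, all partial flag varieties are regular over $\Z$ (Lemma \ref{flag}), and so are their products and smooth invariant closed subschemes. For the comparison with topology we work in the following setting, where $\Ts$ is the maximal torus of $\Hs$.
\begin{itemize}
\item[$(*)$] The ring $k\subset\C$ is noetherian and normal. The group $\Hs$ is principally paired over $k$ and acts regularly on a smooth projective $k$-scheme $X$. The $\Ts$-fixed points of $X(\C)$ are rational over the fraction field of $k$.
\end{itemize}
The last condition is automatic for $k=\Z$ and for $k=\C$.

\begin{theorem}\label{main}
Assume $(*)$, and let $R$ be a $k$-algebra in which the torsion primes of $\Hs$ are invertible. Then $\he_R$ contains a Kostant section $\Ss$, the zero scheme $\ZZ_\Ss$ is finite and flat over $\Ss$, and there is a commutative diagram of graded rings
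$$
\begin{tikzcd}
R[\ZZ_\Ss]\arrow{r}{\cong} & H^*_\Hs(X;R)\\
R[\Ss]\arrow{r}{\cong}\arrow{u} & H^*_\Hs(\pt;R).\arrow{u}
\end{tikzcd}
$$
If some torsion prime is not invertible in $R$, then this fails already for $X=\pt$.
\end{theorem}

The case $k=R=\C$ is \eqref{HRthm}. Solvable groups, $\mathrm{GL}_n$, $\mathrm{SL}_n$, $\mathrm{Sp}_{2n}$ and their parabolic subgroups have no torsion primes, so for them we may take $k=R=\Z$. For any $\Hs$, the theorem applied to a Borel subgroup describes $H^*_\Ts(X;k)$ with no prime inverted.

One can also say what happens at the torsion primes. Let $\U^-$ be the unipotent radical of the opposite Borel subgroup in a Levi factor, and let $\bb^-$ be the Lie algebra of that Borel subgroup. The Kostant section is replaced by the \emph{Kostant stack} $\fS=[(e+\bb^-)/\U^-]$, and $\ZZ_\Ss$ by a \emph{zero stack} $\fZ$, finite and flat over $\fS$.

\begin{theorem}\label{mainstack}
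Let $\Hs$ act regularly on a smooth projective scheme $X$ over a noetherian ring $k$.
\begin{enumerate}
\item The ring $H^*(\fZ,\OO)$ is the Hodge cohomology ring of $[X/\Hs]$. Precisely, it is evenly graded and $H^s(\fZ,\OO)_{2p}\cong H^{p+s}([X/\Hs],\Omega^p)$.
\item Under $(*)$, for every $k$-algebra $R$ there is a spectral sequence
$$E_2^{s,d}=H^s(\fZ_R,\OO)_d\ \Longrightarrow\ H^{s+d}_\Hs(X;R).$$
\end{enumerate}
\end{theorem}

The spectral sequence cannot be improved to an isomorphism in general (Example \ref{spin}).

For singular varieties we return to $\C$. We denote by $\DB^p_Y$ the $p$-th Du Bois complex of $Y$.

\begin{theorem}\label{mainsing}
Let a complex principally paired group $\Hs$ act regularly on a reduced projective scheme $Y$, and let $\ZZ\subset\Ss\times Y$ be the zero scheme. There is a homomorphism of graded $\C[\Ss]$-algebras
$$\kappa:\C[\ZZ]\to H^*_\Hs(Y;\C)$$
which induces a homeomorphism on spectra. It induces an isomorphism $\C[\ZZ^{\mathrm{red}}]\cong H^*_\Hs(Y;\C)$ in each of the following cases.
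\begin{enumerate}
\item $Y$ has Du Bois singularities, and $\mathcal H^q(\DB^p_Y)=0$ for $q\ge p\ge1$.
\item $H^*(Y;\C)$ is generated by Chern classes of vector bundles linearised for the Borel subgroup.
\end{enumerate}
\end{theorem}

Condition (1) is local. It holds for quotient, toric and normal crossing singularities. Case (2) is proved in \cite[\S5.3.1]{R1} when $Y$ lies in a smooth regular variety. Without this assumption it applies to affine Schubert varieties of all types (Example \ref{affine}). Rational singularities do not suffice (Example \ref{rational}), but for every $Y$ the whole ring $H^*_\Hs(Y;\C)$ is computed by a complex supported on $\ZZ$ (Proposition \ref{local}).

All three theorems come from Theorem \ref{restr}, which compares the Koszul complex over $\he$ with the one over $e+\bb^-$. It holds over any ring and needs no regularity, so it can be applied to resolutions of singularities.

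Several ingredients are borrowed. The grading of the Koszul complex is from \cite{AC}, and it is used over $e+\ttt$ in \cite{R2}. Its relation to the Cartan model appears in \cite{CKP}, and a non-equivariant version for orbifolds in \cite{BO}. Kostant sections over general bases are constructed in \cite{Ri,BCes}. Descent from a maximal torus is in the spirit of \cite{HS} and of the even filtration \cite{HRW}. Hodge cohomology of classifying stacks was studied by Totaro \cite{To}, and Kubrak and Prikhodko \cite{KP} compared it with topology by $p$-adic methods. A K-theoretic analogue of \eqref{HRthm} for perfect affine Schubert varieties of $\mathrm{GL}_n$ is due to L\"owit \cite{Lo}.

Section 2 collects background material, and Section 3 proves the restriction theorem. In Section 4 we prove Theorem \ref{main} for solvable groups, and in Section 5 we pass to arbitrary principally paired groups. Singular varieties are treated in Section 6. Section 7 lists what remains open.

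\section{Background material}

\subsection{Notation}
Schemes, products and differential forms are taken over a noetherian ring $k$. We write $k[Z]$ for the ring of global functions on $Z$. If $\Gm$ acts on $Z$, a function $f$ has \emph{degree} $d$ when $f(t^{-1}\cdot z)=t^df(z)$. For $k\subset\C$, singular cohomology refers to complex points. Its coefficients are $\C$ unless indicated.

\subsection{Principally paired groups over a ring}

\begin{definition}\label{defpp}
A \emph{principally paired group over $k$} is a smooth affine group scheme $\Hs=\Ns\rtimes\Ls$, with $\Ls$ split reductive, together with:
\begin{enumerate}
\item a split maximal torus $\Ts\subset\Ls$, a Borel subgroup $\U_l\rtimes\Ts$ of $\Ls$, and generators $e_\alpha$ of the simple root spaces;
\item a cocharacter $\lambda$ of $\Ts$ with $\langle\alpha,\lambda\rangle=2$ for all simple $\alpha$, such that $\Ns$, as a scheme with the conjugation action of $\lambda$, is an affine space with positive even weights;
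\item an element $e=\sum_\alpha e_\alpha+e_n$, where $e_n\in\operatorname{Lie}\Ns$ has $\lambda$-weight $2$.
\end{enumerate}
\end{definition}

Every complex group which is principally paired in the sense of \cite{HR} has this form \cite[\S3.3.3]{R1}. So does every standard parabolic subgroup of a split reductive group over $\Z$. For those we take $\lambda$ to be the sum of the positive coroots, and $e$ the sum of the simple root vectors, of the ambient group.

Put $\U=\Ns\rtimes\U_l$ and $\Bs=\U\rtimes\Ts$. The group $\Bs$ is principally paired, with the same $e$ and $\lambda$. Let $\U^-\subset\Ls$ be opposite to $\U_l$, let $\W$ be the Weyl group, and set
$$\bb^-=\ttt\oplus\uu^-,\qquad A=e+\bb^-,\qquad F=\Hs/\Bs.$$
Let $m$ be a vector of $\lambda$-weight $a$ in an $\Hs$-module. Since $\lambda$ acts on $\U$ with weights $\ge2$ and on $\U^-$ with weights $\le-2$,
\begin{equation}\label{weights}
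um-m\text{ has weights }\ge a+2\text{ for }u\in\U,\text{ and }\le a-2\text{ for }u\in\U^-.
\end{equation}
In particular $\U^-$ fixes $e_n$ and preserves $A$. The action $t\cdot v=t^{-2}\Ad_{\lambda(t)}v$ of $\Gm$ contracts $A$ to $e$. The coordinates on $A$ have positive even degrees, and so do those on $\U^-$ for conjugation by $\lambda$.

\subsection{Zero schemes and Koszul complexes}
Let $X$ be a smooth $\Hs$-scheme. The action gives the total vector field $V$, a section of the pullback of $T_X$ to $\he\times X$. For a subscheme $D\subset\he$, let $\ZZ_D(X)\subset D\times X$ be its zero scheme. Let $K_D(X)$ be the Koszul algebra, with $\OO_D\boxtimes\Omega^p_X$ in cohomological degree $-p$ and differential $\iota_V$. It is contravariant in $X$ and takes products to tensor products. The \emph{Kostant stack} and the \emph{zero stack} are
$$\fS=[A/\U^-],\qquad \fZ(X)=[\ZZ_A(X)/\U^-].$$

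\begin{lemma}\label{flat}
If $X$ is smooth, projective and regular, then $\ZZ_A(X)\to A$ is finite and flat. The complex $K_A(X)$ is a resolution of $\OO_{\ZZ_A(X)}$, and remains one after any base change on $A$.
\end{lemma}

\begin{proof}
The locus in $A$ where the fibre has positive dimension is closed and $\Gm$-stable. It misses $e$, hence it is empty. So $\ZZ_A(X)\to A$ is finite. In each fibre of $A\times X\to A$, the local components of $V$ therefore form a regular sequence at every zero. The rest follows from the fibrewise criterion \cite[11.3.8]{EGA}.
\end{proof}

By a \emph{pair} $(\Gamma,D)$ we mean a smooth closed subgroup $\Gamma\subset\Hs$ normalised by $\lambda$, and an affine subspace $D\subset\he$ stable under $\Gamma$ and $\Gm$. We put
$$C_\Gamma(D,X)=R\Gamma\big([D\times X/\Gamma],K_D(X)\big)$$
and denote its cohomology ring by $\HH^*_\Gamma(D,X)$. A class in $\HH^0_\Gamma(D,X)$ defines a $\Gamma$-invariant function on $\ZZ_D(X)$.

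The group $\Hs\times\Gm$ acts on $\he\times X$ by $(g,t)(v,x)=(t^{-2}\Ad_gv,gx)$. It acts on the Koszul complex if we give $\Omega^p$ the extra degree $2p$. The subgroup $\{(\gamma\lambda(t),t):\gamma\in\Gamma\}$ preserves $D\times X$, and its quotient by $\Gamma$ is $\Gm$. Thus $C_\Gamma(D,X)$ is graded, and restriction to a smaller pair respects gradings and products. On zero schemes this is the grading used in \cite{HR}.

For the pair $(\Hs,\he)$, the part of degree $2p$ is the $\Hs$-equivariant hypercohomology of
$$\Omega^p_X\to\he^*\otimes\Omega^{p-1}_X\to\dots\to\operatorname{Sym}^p\he^*\otimes\OO_X,$$
placed in degrees $-p,\dots,0$. Up to the shift by $p$, this is the $p$-th exterior power of the cotangent complex of $[X/\Hs]$, cf.\ \cite[\S2]{To}. Hence
\begin{equation}\label{hodge}
\HH^s_\Hs(\he,X)_{2p}=H^{p+s}([X/\Hs],\Omega^p).
\end{equation}

\subsection{The action on Hodge cohomology}

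\begin{lemma}\label{rigid}
Let $X$ be a smooth projective $\Hs$-scheme. Then $\Hs$ acts trivially on all $H^q(X,\Omega^p)$. If $X^\Ts$ is finite over $k$, these modules vanish for $q\ne p$ and are projective for $q=p$.
\end{lemma}

\begin{proof}
For the first claim it suffices to treat $\Ts$. Indeed, $\U$ and $\U^-$ then act trivially by \eqref{weights}, and the three groups generate $\Hs$. The complex $R\Gamma(X,\Omega^p)$ and its $\Ts$-weight summands are perfect and commute with base change. So for both claims we may assume that $k$ is an algebraically closed field.

Then Chow correspondences act on Hodge cohomology, and graphs act by pullback \cite[\S3]{CR}. The graph of any $t\in\Ts(k)$ is rationally equivalent to the diagonal, so $t$ acts trivially. If $X^\Ts$ is finite, the Bia{\l}ynicki-Birula cells pave $X$ by affine spaces. The diagonal is then a sum of products of cycles, so Hodge cohomology is spanned by cycle classes. These lie in $\bigoplus_pH^p(X,\Omega^p)$.
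\end{proof}

\begin{lemma}\label{dev}
Let $(\Gamma',D')\subset(\Gamma,D)$ be pairs. Suppose that
$$R\Gamma(\Gamma,k[D]\otimes M)\to R\Gamma(\Gamma',k[D']\otimes M)$$
is a quasi-isomorphism for every finite $k$-module $M$ with trivial action. Then $C_\Gamma(D,X)\to C_{\Gamma'}(D',X)$ is a quasi-isomorphism for every smooth projective $\Hs$-scheme $X$.
\end{lemma}

\begin{proof}
Filter the Koszul complex by the degree of forms. The graded pieces of $C_\Gamma(D,X)$ are $R\Gamma(\Gamma,k[D]\otimes R\Gamma(X,\Omega^p))[p]$, and similarly for the smaller pair. Now filter $R\Gamma(X,\Omega^p)$ by its cohomology modules and apply Lemma \ref{rigid}.
\end{proof}

\section{Restriction to the Kostant stack}

\subsection{Solvable groups}

\begin{proposition}\label{restrsolv}
For every smooth projective $\Bs$-scheme $X$, the restrictions
$$C_\Ts(\ttt,X)\longleftarrow C_\Bs(\bb,X)\longrightarrow C_1(e+\ttt,X)$$
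are quasi-isomorphisms.
\end{proposition}

\begin{proof}
The complex $R\Gamma(\Bs,k[\bb]\otimes M)$ is the $\Ts$-invariant part of the cobar complex $k[\U]^{\otimes\bullet}\otimes k[\bb]\otimes M$. The coordinates on $\U$ and on $\uu$ have nonzero $\lambda$-weights, all of the same sign. So the invariant part is the constant cosimplicial module $k[\bb/\uu]\otimes M$. Both $\ttt$ and $e+\ttt$ map isomorphically to $\bb/\uu$, and Lemma \ref{dev} applies.
\end{proof}

\subsection{Flag varieties}

\begin{lemma}\label{flag}
For every standard parabolic subgroup $\Ps\supset\Bs$, the action on $\Hs/\Ps$ is regular. Moreover $\ZZ_\he(F)=\Hs\times^\Bs\bb$, and $(u,v)\mapsto(\Ad_uv,u\Bs)$ is an isomorphism $\U^-\times(e+\ttt)\to\ZZ_A(F)$.
\end{lemma}

\begin{proof}
The zero scheme consists of the points $(v,g\Ps)$ with $v\in\Ad_g\mathfrak p$. This gives $\ZZ_\he(F)$.

Take a geometric point with $v\in A$. By the Bruhat decomposition we may write $g=u\dot\eta$ with $u\in\U^-$ and $\eta\in\W$. Then $\Ad_u^{-1}v$ lies in $A\cap\Ad_{\dot\eta}\mathfrak p$. It has a nonzero component in each simple root space of $\Ls$. Hence $\dot\eta\Ps\dot\eta^{-1}\cap\Ls$ has all simple roots among its roots, and so it has all positive ones. This forces $\dot\eta\in\Ps$. Therefore all zeros lie in the open cell. As that cell is affine and the fibres of the zero scheme are projective, the fibres are finite.

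For $\Ps=\Bs$ the open cell is $\U^-$, and the equations say that $\Ad_u^{-1}v\in A\cap\bb=e+\ttt$.
\end{proof}

Both zero schemes in the lemma are smooth of codimension $\dim F$, so they are resolved by their Koszul complexes. Tensoring with the Koszul complex of a smooth $\Hs$-scheme $X$, we get identifications compatible with restriction:
\begin{equation}\label{induct}
C_\Hs(\he,X\times F)\simeq C_\Bs(\bb,X),\qquad C_{\U^-}(A,X\times F)\simeq C_1(e+\ttt,X).
\end{equation}
Likewise $\fZ(X\times F)=\ZZ_{e+\ttt}(X)$.

\subsection{Principally paired groups}

\begin{theorem}\label{restr}
For every smooth projective $\Hs$-scheme $X$, the restriction
$$\Phi_X:C_\Hs(\he,X)\to C_{\U^-}(A,X)$$
is a quasi-isomorphism. In particular $H^*(\Hs,k[\he])\cong H^*(\U^-,k[e+\bb^-])$.
\end{theorem}

\begin{proof}
By \eqref{induct} and Proposition \ref{restrsolv}, $\Phi_F$ is a quasi-isomorphism. Let $Q$ be the cone of $\Phi_{\pt}$. Its graded parts $Q_d$ vanish for $d<0$, because $k[\he]$, $k[A]$ and $k[\U^-]$ have nonnegative degrees.

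Filter the cone of $\Phi_F$ by the degree of forms. By Lemma \ref{rigid}, the graded pieces are $Q\otimes H^p(F,\Omega^p)$, with degrees raised by $2p$. The piece with $p=0$ is $Q$ itself. Suppose that $d$ is minimal such that $Q_d$ is not acyclic. Then the pieces with $p>0$ are acyclic in degree $d$, so the cone of $\Phi_F$ is not. This contradiction shows that $\Phi_{\pt}$ is a quasi-isomorphism.

This holds over every noetherian ring, in particular over the square-zero extension $k\oplus M$ for a finite $k$-module $M$. So the assumption of Lemma \ref{dev} is satisfied.
\end{proof}

Together with Lemma \ref{flat} and \eqref{hodge}, this proves Theorem \ref{mainstack}(1).

\section{Main theorem for solvable groups}

In this section and the next, $k\subset\C$ is noetherian and normal, with fraction field $K$. Proposition \ref{restrsolv} identifies the functions on $\ZZ_{e+\ttt}$ with $\HH^0_\Ts(\ttt,X)$. We have to show that this Hodge-theoretic lattice is the topological one.

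\subsection{Finite-dimensional approximations}
Choose a basis $\chi_1,\dots,\chi_r$ of characters of $\Ts$, and let $\Ts$ act through them on $E_m=(\mathbb A^{m+1}\setminus0)^r$. For a $\Ts$-scheme $X$ put $P_m(X)=(E_m\times X)/\Ts$. This is a Zariski-locally trivial $X$-bundle over $(\PP^m)^r$, and it computes $H^*_\Ts(X;k)$ in degrees at most $2m$.

Let $X$ be smooth and projective. On $E_m\times X$ the map $\Omega^1\to\ttt^*\otimes\OO$ is surjective, and its kernel is the pullback of $\Omega^1_{P_m(X)}$. So the degree $2p$ part of the Koszul complex resolves the pullback of $\Omega^p_{P_m(X)}$. Pulling back from $X$ gives natural maps, compatible with products,
\begin{equation}\label{approx}
C_\Ts(\ttt,X)_{2p}\to C_\Ts(\ttt,E_m\times X)_{2p}\simeq R\Gamma(P_m(X),\Omega^p)[p].
\end{equation}
They are quasi-isomorphisms for $p\le m$. Indeed, for $X=\pt$ the Euler sequence shows that we get the quotient map $k[\ttt]\to k[\ttt]/(\chi_i^{m+1})$. The general case follows by filtering $K_\ttt(X)$ as in Lemma \ref{dev}.

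For a smooth proper $P$, we map $H^p(P,\Omega^p)$ to $H^{2p}(P;\C)$ by the Hodge decomposition, multiplied by $(\pm2\pi i)^{-p}$. We choose the sign so that a character goes to its first Chern class.

\subsection{Comparison of lattices}

\begin{lemma}\label{period}
Let $P$ be smooth and proper over $k$, and let $W\subset P_K$ be a geometrically integral closed subscheme of dimension $d$. Then $\langle\alpha,[W(\C)]\rangle\in k$ for every $\alpha\in H^d(P,\Omega^d)$.
\end{lemma}

\begin{proof}
Up to sign, the pairing is the Serre trace of the pullback of $\alpha$ to a resolution $\widetilde W$ of $W$. So it lies in $K$. As $k$ is normal, we may assume that it is a discrete valuation ring. It is then excellent, since $K$ has characteristic zero.

Let $f:W'\to\Spec k$ be the normalisation of the closure of $W$ in $P$. It is proper and flat of relative dimension $d$. We use Grothendieck duality \cite{Ha}. The lowest cohomology sheaf $\omega=\mathcal H^{-d}(f^!k)$ of the dualising complex is reflexive, and it has a trace $H^d(W',\omega)\to k$.

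On the regular locus of $W'$ the morphism $f$ is a local complete intersection. There we have a canonical map $\Omega^d_{W'}\to\omega$, given by wedging with the differentials of local equations. It is the standard isomorphism where $f$ is smooth. The complement of the regular locus has codimension at least two, so the map extends to $W'$.

Over $K$ this map is the composite of the pullback to $\widetilde W$ and the trace from $\widetilde W$, because the two agree generically and $\omega$ is torsion-free. Hence the pairing is, up to sign, the image of $\alpha$ under $H^d(W',\Omega^d)\to H^d(W',\omega)\to k$.
\end{proof}

\begin{proposition}\label{lattice}
Let $X$ be a smooth projective $\Ts$-scheme. Assume that $X^\Ts$ is finite over $k$ and that its complex points are $K$-rational. Then $\HH^s_\Ts(\ttt,X)=0$ for $s\neq0$, and there is a natural isomorphism of graded $k[\ttt]$-algebras
$$\HH^0_\Ts(\ttt,X)\cong H^*_\Ts(X;k).$$
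\end{proposition}

\begin{proof}
Put $\Lambda=\bigoplus_pH^p(X,\Omega^p)$. By Lemma \ref{rigid}, the complex $C_\Ts(\ttt,X)$ is filtered by the projective $k[\ttt]$-modules $k[\ttt]\otimes H^p(X,\Omega^p)$, all in cohomological degree $0$. This gives the vanishing. It also shows that restriction to $0\in\ttt$ identifies $\HH^0_\Ts(\ttt,X)/(\ttt^*)$ with $\Lambda$.

For large $m$, the maps \eqref{approx} define a natural homomorphism $\HH^0_\Ts(\ttt,X)\to H^*_\Ts(X;\C)$. The Bia{\l}ynicki-Birula cells of $X_K$ and the standard cells of $(\PP^m)^r$ pave $P_m(X)_K$ by affine spaces over $K$. Their closures form a basis of the integral homology. By Lemma \ref{period}, our homomorphism takes values in $H^*_\Ts(X;k)$.

The target is free over $k[\ttt]$, and modulo $\ttt^*$ we get an inclusion $\Lambda\subset H^*(X;k)$. Both are finite projective $k$-modules with complexification $H^*(X;\C)$. Both are self-dual for the intersection form, by Serre duality and by Poincar\'e duality respectively. Hence they are equal. By the graded Nakayama lemma, the homomorphism is surjective. It splits, so its kernel vanishes modulo $\ttt^*$, and is therefore zero.
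\end{proof}

\subsection{Proof of isomorphism}
Call $w\in\ttt_\C$ \emph{generic} if no weight of $\Ts$ on $\uu$ vanishes on it. The $\U$-orbit of such a $w$ is open in $w+\uu$. It is also closed, since $\U$ is unipotent. So $w$ is $\U$-conjugate to $e+w$.

Consequently, for a regular action $w$ has finitely many zeros, and $X(\C)^\Ts$ is finite. The scheme $X^\Ts$ is smooth and projective over $k$, so it is finite \'etale. Over $\Z$ or $\C$ it is therefore a disjoint union of sections, as claimed after $(*)$.

\begin{theorem}\label{solv}
Under $(*)$, for every $k$-algebra $R$ there is a natural isomorphism of graded $R[\ttt]$-algebras
$$\rho:H^*_\Ts(X;R)\to R[\ZZ_{e+\ttt}(X)_R].$$
\end{theorem}

\begin{proof}
For $R=k$, Lemma \ref{flat} and Propositions \ref{restrsolv} and \ref{lattice} give
$$k[\ZZ_{e+\ttt}(X)]=\HH^0_1(e+\ttt,X)\cong\HH^0_\Bs(\bb,X)\cong\HH^0_\Ts(\ttt,X)\cong H^*_\Ts(X;k).$$
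Both ends commute with base change, because the zero scheme is affine and $H^*_\Ts(X;\Z)$ is free of finite rank in each degree.
\end{proof}

Take $R=k$. By construction, $\rho(c)$ extends to a $\Bs$-invariant function on $\ZZ_\bb(X)$ whose value at $(w,\zeta)\in\ttt\times X^\Ts$ is $c|_\zeta(w)$. So $\rho(c)(e+w,g\zeta)=c|_\zeta(w)$ whenever $g\in\Bs$ and $\Ad_gw=e+w$. Over $\C$ we therefore recover the map of \cite{BC,HR}.

\begin{example}
Let $\mathrm{SO}_5$ act on the quadric $Q=\{z_0z_4-z_1z_3+z_2^2=0\}$ over $\Z$. Take
$$e(z_0,\dots,z_4)=(z_1,2z_2,z_3,z_4,0),\qquad w=\operatorname{diag}(a,b,0,-b,-a).$$
A zero of $e+w$ is an eigenvector with $z_0=1$. Let $y$ be its eigenvalue and $x=z_2$. Eliminating $z_1=y-a$, $z_3=xy$ and $z_4$, we find
$$H^*_\Ts(Q;\Z)=\Z[a,b,x,y]\big/\big((y-a)(y-b)-2x,\ x^2+(a+b)xy\big).$$
Over $\C$ the coordinate $x$ is redundant. Over $\Z$ it is needed: at $a=b=0$ it is the class of a line, which is half the square of the hyperplane class.
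\end{example}

\section{Arbitrary principally paired groups}

Over $\C$ one passes from $\Ts$ to $\Hs$ by taking Weyl group invariants. Integrally we use descent along the flag variety instead. We assume $(*)$ throughout this section.

\subsection{The spectral sequence}
Products of regular schemes are regular. So for $X'=X\times F^{s+1}$, Theorem \ref{solv} gives an isomorphism
\begin{equation}\label{cosimp}
H^*_\Hs(X';k)=H^*_\Ts(X\times F^s;k)\cong k[\ZZ_{e+\ttt}(X\times F^s)]=k[\fZ(X')].
\end{equation}
Its definition singles out the last factor.

\begin{lemma}\label{natural}
The isomorphisms \eqref{cosimp} commute with pullback along all $\Hs$-equivariant maps between schemes of this form.
\end{lemma}

\begin{proof}
By Theorem \ref{restr}, a function $f$ on $\fZ(X')$ extends naturally to an $\Hs$-invariant function $\tilde f$ on $\ZZ_\he(X')$. Localisation to the fixed points is injective. Hence $f$ corresponds to a class $c$ if and only if
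$$\tilde f(w,\zeta)=c|_\zeta(w)$$
for all $w\in\ttt_\C$ and all $\Ts$-fixed $\zeta$ whose last coordinate is the base point of $F$. Both sides are $\W$-invariant, and $\W$ acts transitively on $F^\Ts$. So the condition is equivalent to the same equality for all $\zeta\in X'^{\,\Ts}$. In this form it is preserved by pullback.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainstack}(2)]
The map $e+\ttt=\fZ(F)\to\fS$ is finite and flat by Lemma \ref{flat}. It is surjective, as its image is open and closed and contains $e$. Its base change to $\fZ(X)$ has \v Cech nerve $\fZ(X\times F^{\bullet+1})$, which consists of affine schemes. By flat descent and Lemma \ref{natural}, $H^*(\fZ(X)_R,\OO)$ is the cohomology of the complex $H^*_\Hs(X\times F^{\bullet+1};R)$.

On the topological side, the Borel constructions of $X\times F^{\bullet+1}$ form the \v Cech nerve of an $F$-bundle over the Borel construction of $X$. This bundle has local sections. Cohomological descent \cite[\S5.3]{De} therefore gives a spectral sequence
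$$E_1^{s,d}=H^d_\Hs(X\times F^{s+1};R)\Longrightarrow H^{s+d}_\Hs(X;R),$$
and we have just identified its second page.
\end{proof}

The edge map $H^*_\Hs(X;R)\to H^0(\fZ(X)_R,\OO)$ is the pullback to $X\times F$. So it is a ring homomorphism, natural in $X$.

\subsection{Kostant sections and torsion primes}
A prime $p$ is a \emph{torsion prime} of $\Hs$ if the characteristic map
$$H^*_\Ts(\pt;\FF_p)=H^*_\Hs(F;\FF_p)\to H^*(F;\FF_p)$$
is not surjective. These are the usual torsion primes of $\Ls$ \cite{Bo,Dem}.

A \emph{Kostant section} over $R$ is a subspace $\Ss=e+\mathfrak s$, with $\mathfrak s\subset\bb^-_R$ a graded direct summand, such that the action map $\U^-_R\times\Ss\to A_R$ is an isomorphism. The following is essentially known \cite{Ri,BCes}. We derive it from Lemma \ref{natural}; the last step is from \cite{GG}.

\begin{lemma}\label{section}
Suppose that the torsion primes are invertible in $R$. Then $[e,\uu^-_R]$ has a graded complement in $\bb^-_R$, and every such complement $\mathfrak s$ gives a Kostant section.
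\end{lemma}

\begin{proof}
As $\U^-$ fixes $e_n$, we may take $\Hs=\Ls$ and $k=\Z$. Let $J$ be the stabiliser of $e$ in $\U^-$. It is the fibre over $(e,e)$ of
$$\fZ(F\times F)=(e+\ttt)\times_\fS(e+\ttt)\to(e+\ttt)\times(e+\ttt).$$
By Lemma \ref{natural}, $\Z[J]$ is the quotient of $H^*_\Hs(F\times F;\Z)$ by the classes of positive degree pulled back from the two factors. Dividing by the classes from one factor gives $H^*(F;\Z)$. So $\Z[J]$ is the quotient of $H^*(F;\Z)$ by the ideal generated by the image of the characteristic map in positive degrees.

Hence $J_{\FF_p}$ is trivial if $p$ is not a torsion prime. Its Lie algebra is the kernel of $[e,-]:\uu^-\to\bb^-$ over $\FF_p$. So this map is split injective once the torsion primes are inverted, and $\mathfrak s$ exists.

The action map gives a homomorphism $R[A_R]\to R[\U^-_R\times\Ss]$ of positively graded symmetric algebras, which is an isomorphism on indecomposables. It is therefore surjective. The graded pieces on the two sides are projective of equal ranks, so it is an isomorphism.
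\end{proof}

Over $\C$, the section of \cite{HR} is given by one such complement.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Ss$ be a Kostant section over $R$. Then $\fS_R=\Ss$ and $\fZ(X)_R=\ZZ_\Ss$. The latter is finite and flat over $\Ss$ by Lemma \ref{flat}, hence affine. So the spectral sequence is concentrated in the column $s=0$, and the edge map is an isomorphism. Naturality for $X\to\pt$ gives the diagram.

Conversely, every $\Gm$-stable affine subspace of $\he_R$ has an evenly graded coordinate ring. Suppose that $H^*_\Hs(\pt;R)$ is evenly graded. Then the Serre spectral sequence of $F\to B\Ts\to B\Hs$ degenerates, so the characteristic map is surjective over $R$. If $p$ is not invertible in $R$, then $R/p$ is faithfully flat over $\FF_p$. So the characteristic map is surjective over $\FF_p$, and $p$ is not a torsion prime.
\end{proof}

\subsection{Examples}

\begin{example}
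For $\Hs=\mathrm{PGL}_2$, the space $A$ consists of the classes of the matrices $\left(\begin{smallmatrix}a&1\\c&0\end{smallmatrix}\right)$. An element $u\in\U^-=\mathbb G_a$ acts by
$$(a,c)\mapsto(a-2u,\ c+au-u^2).$$
Over $\Z[\frac12]$, the line $a=0$ is a Kostant section. Over $\FF_2$, the stack $\fS$ is the classifying stack of the group scheme $\{u^2=au\}$ over the $a$-line. Its dual algebra is $\FF_2[a,\delta]/(\delta^2)$. Hence $H^*(\fS_{\FF_2},\OO)=\FF_2[a,\xi]$, with $\xi\in H^1$ of degree $2$. The generators have total degrees $2$ and $3$, and we recover $H^*(B\mathrm{SO}(3);\FF_2)=\FF_2[w_2,w_3]$.
\end{example}

\begin{example}\label{spin}
For $\Hs=\mathrm{Spin}_{11}$, Totaro \cite{To} proves that
$$\dim H^{32}_{\mathrm{dR}}(B\Hs/\FF_2)>\dim H^{32}_\Hs(\pt;\FF_2).$$
Hodge cohomology is at least as large as de Rham cohomology. So by Theorem \ref{mainstack}(1), the spectral sequence does not degenerate for $X=\pt$ and $R=\FF_2$. By universal coefficients, $H^*(\fS_\Z,\OO)$ with its total grading is not isomorphic to $H^*_\Hs(\pt;\Z)$, even as a graded group.
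\end{example}

\section{Extension to singular varieties}

In this section $k=\C$, and $Y$ is a reduced projective scheme with a regular action of $\Hs$. The total vector field is now a derivation, and its image generates the ideal of $\ZZ\subset\Ss\times Y$. As in Lemma \ref{flat}, $\ZZ$ is finite over $\Ss$, hence affine. A generic $w\in\ttt$ is conjugate to an element of $\Ss$, so $Y^\Ts$ is finite.

\subsection{The Du Bois--Koszul complex}
Choose a finite semi-simplicial resolution $\pi:Y_\bullet\to Y$ by smooth projective schemes \cite[Expos\'e I]{GNPP}. Its construction uses only canonical operations and resolution of singularities, so it can be carried out $\Hs$-equivariantly. The actions on the $Y_i$ are usually not regular.

By definition $\DB^p_Y=R\pi_*\Omega^p_{Y_\bullet}$, and $Y$ has \emph{Du Bois singularities} if $\OO_Y\simeq\DB^0_Y$. Quotient, toric and normal crossing singularities are Du Bois, and for them all $\DB^p_Y$ are concentrated in degree zero; see \cite{DB}, \cite[Expos\'e V]{GNPP}. We put
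$$\underline K=R\pi_*K_\Ss(Y_\bullet).$$
This is a differential graded algebra on $\Ss\times Y$. Filtering by the degree of forms gives a spectral sequence
\begin{equation}\label{dbss}
E_1^{-p,q}=\OO_\Ss\boxtimes\mathcal H^q(\DB^p_Y)\Longrightarrow\mathcal H^{q-p}(\underline K).
\end{equation}
For a local function $f$ on $Y$, wedging with $\pi^*df$ is a null-homotopy of multiplication by $V(f)$. So the $\mathcal H^s(\underline K)$ are coherent $\OO_\ZZ$-modules.

\begin{proposition}\label{local}
There is an isomorphism of $\C[\Ss]$-algebras
$$\bigoplus_s\Gamma(\ZZ,\mathcal H^s(\underline K))\cong H^*_\Hs(Y).$$
The part of degree $2p$ in the $s$-th summand corresponds to the graded piece $\Gr^p_FH^{2p+s}_\Hs(Y)$ of the Hodge filtration.
\end{proposition}

\begin{proof}
As $\ZZ$ is affine, the left-hand side is $\HH^*_1(\Ss,Y_\bullet)$. By Theorem \ref{restr}, applied to each $Y_i$, it equals $\HH^*_\Hs(\he,Y_\bullet)$. By Theorems \ref{restr} and \ref{main} for a point, restriction gives $R\Gamma(\Hs,\C[\he])\simeq\C[\ttt]^\W$. Thus Lemma \ref{dev} applies to the pair $(N_\Ls(\Ts),\ttt)$, and
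$$\HH^*_\Hs(\he,Y_\bullet)\cong\HH^*_\Ts(\ttt,Y_\bullet)^\W.$$

Now $P_m(Y_\bullet)$ is a semi-simplicial resolution of the proper scheme $P_m(Y)$. For large $m$, \eqref{approx} and Deligne's theory \cite[\S8]{De} give
$$\HH^s_\Ts(\ttt,Y_\bullet)_{2p}\cong H^{p+s}(P_m(Y_\bullet),\Omega^p)\cong\Gr^p_FH^{2p+s}_\Ts(Y).$$
This isomorphism can be described without a basis of characters. Adding the de Rham differential to $\iota_V$ turns the invariant Koszul complex into the algebraic Cartan model of $H^*_\Ts(Y)$, and the isomorphism expresses the degeneration of its Hodge spectral sequence. In particular it is $\W$-equivariant.

Finally, Deligne's splitting of a mixed Hodge structure is functorial and compatible with tensor products \cite[Chapter 3]{PS}. It gives a $\W$-equivariant ring isomorphism $\Gr_FH^*_\Ts(Y)\cong H^*_\Ts(Y)$. We conclude by taking invariants.
\end{proof}

We define $\kappa:\C[\ZZ]\to H^*_\Hs(Y)$ by the unit $\OO_\ZZ\to\mathcal H^0(\underline K)$. Note that it goes in the opposite direction to $\rho$.

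\subsection{Closed points}
Let $I\subset H^*_\Hs(Y)$ be the ideal of classes which restrict to zero in $H^*_\Ts(Y^\Ts)$. Every fixed point of $Y$ lifts to a fixed point of $Y_0$, and localisation is injective on the smooth projective $Y_0$. So $I$ is also the kernel of the pullback to $Y_0$.

This has two consequences. First, in degree $m$ the ideal $I$ is the part of weight less than $m$ \cite[8.2.5]{De}. Second, $I$ is nilpotent, since it is the first step of the finite multiplicative filtration given by $Y_\bullet$. As $H^*_\Ts(Y^\Ts)$ is reduced, $I$ is the nilradical. By the spectrum of $H^*_\Hs(Y)$ we mean that of the commutative ring $H^*_\Hs(Y)/I$.

Let $v\in\Ss$. We can choose $g\in\Hs$ such that the Jordan decomposition of $\Ad_gv$ is $w+n$, with $w\in\ttt$ and $n\in\uu$. Let $Y^w$ denote the zero set of $w$.

\begin{lemma}\label{values}
Let $(v,y)\in\ZZ$. Then $gy\in Y^w$. For every $\Ts$-fixed point $\zeta$ in the connected component of $Y^w$ containing $gy$, and every $f\in\C[\ZZ]$, we have
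$$f(v,y)=\kappa(f)|_\zeta(w).$$
\end{lemma}

\begin{proof}
The class $\kappa(f)$ comes from $\HH^0_\Hs(\he,Y_\bullet)$, so it defines an $\Hs$-invariant function $\varphi$ on $\ZZ_\he(Y_0)$. Over $\Ss$ this function is the pullback of $f$. At a fixed point $\zeta_0\in Y_0$ it satisfies $\varphi(w,\zeta_0)=\kappa(f)|_{\pi(\zeta_0)}(w)$.

The smallest closed subgroup whose Lie algebra contains $w+n$ is connected and commutative, and its Lie algebra contains $w$ and $n$. It fixes $gy$. By the Borel fixed point theorem, it fixes some $y_0\in Y_0$ over $gy$. Acting by $\lambda(t)$ and letting $t\to0$, we get
$$f(v,y)=\varphi(w+n,y_0)=\varphi\big(w,\lim_{t\to0}\lambda(t)y_0\big).$$
The component of $Y_0^w$ containing $y_0$ is projective and $\Ts$-stable. So it contains the limit point and a $\Ts$-fixed point $\zeta_0$, and $\varphi(w,-)$ is constant on it. This proves the formula for $\zeta=\pi(\zeta_0)$.

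Finally, the subtorus generated by $w$ acts trivially on $Y^w$. Hence for any class $c$, the value $c|_\zeta(w)$ depends only on the component of $Y^w$ containing $\zeta$.
\end{proof}

\subsection{Proof of Theorem \ref{mainsing}}
The ring $H^*_\Hs(Y)/I$ is a subring of $H^*_\Ts(Y^\Ts)$, which is finite over $\C[\Ss]=\C[\ttt]^\W$. So its closed points over $v$ are the evaluations $c\mapsto c|_\zeta(w)$ for $\zeta\in Y^\Ts$. Such an evaluation depends only on the component of $Y^w$ containing $\zeta$.

By the Borel fixed point theorem, each component of $Y^w$ contains a $\Ts$-fixed point, and also a zero $y'$ of $n$. By Lemma \ref{values}, the corresponding evaluation maps to $(v,g^{-1}y')\in\ZZ$. Distinct components give distinct points, and every point of $\ZZ$ over $v$ arises in this way. Thus the finite map of spectra is bijective, hence a homeomorphism. In particular the kernel of $\kappa$ is nilpotent. It remains to show, in both cases, that $I=0$ and that $\kappa$ is surjective.

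\emph{Case (1).} In \eqref{dbss}, all terms of positive total degree vanish, and the only term of total degree zero is $\OO_{\Ss\times Y}$. So $\OO_\ZZ\to\mathcal H^0(\underline K)$ is surjective, and $\mathcal H^s(\underline K)=0$ for $s>0$.

By Proposition \ref{local}, every Hodge type $(a,b)$ occurring in $H^m_\Hs(Y)$ has $2a\ge m$. By Hodge symmetry also $2b\ge m$. But $a+b\le m$, because the approximations to the Borel construction of $Y$ are proper. Hence $a=b=m/2$. Therefore $I=0$, and $\mathcal H^s(\underline K)=0$ also for $s<0$. So $\kappa$ is surjective.

\emph{Case (2).} The cohomology of $Y$ is even. So $H^*_\Ts(Y)$ is free over $\C[\ttt]$ and injects into $H^*_\Ts(Y^\Ts)$ \cite{GKM}. Thus $I=0$. By the graded Nakayama lemma, $H^*_\Ts(Y)$ is generated over $\C[\ttt]$ by the classes $c^\Ts_j(\mathcal E)$ of $\Bs$-linearised bundles $\mathcal E$.

As in \cite{BC,HR}, consider the $\Bs$-invariant function $\tau(v,y)=\operatorname{Tr}(\Lambda^jv\mid\Lambda^j\mathcal E_y)$ on the zero scheme over $\bb$. It satisfies $\tau(w,\zeta)=c^\Ts_j(\mathcal E)|_\zeta(w)$. Since $A\cong\U^-\times\Ss$, the zero scheme over $e+\ttt$ is isomorphic to $\ttt\times_\Ss\ZZ$. On it we can write $\tau=\sum_ia_i\otimes f_i$, with $a_i\in\C[\ttt]$ and $f_i\in\C[\ZZ]$.

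For generic $w$, choose $u\in\U$ with $\Ad_uw=e+w$. By Lemma \ref{values},
$$c^\Ts_j(\mathcal E)|_\zeta(w)=\tau(e+w,u\zeta)=\sum_ia_i(w)\,\kappa(f_i)|_\zeta(w).$$
So $c^\Ts_j(\mathcal E)=\sum_ia_i\kappa(f_i)$. Hence the image of $\kappa$ spans $H^*_\Ts(Y)$ over $\C[\ttt]$. Averaging over $\W$ shows that $\kappa$ is surjective.\qed

\subsection{Examples and comments}
The next statement is proved in \cite{HR} for smooth $X$ and $Y$.

\begin{corollary}
Let $\Bs$ act regularly on a projective variety $X$. If a reduced closed invariant subscheme $Y\subset X$ satisfies condition (1) of Theorem \ref{mainsing}, then $H^*(X)\to H^*(Y)$ is surjective.
\end{corollary}

\begin{proof}
We may replace $\Bs$ by the group $\mathbb G_a\rtimes\Gm$ given by $e$ and $\lambda$. Localisation is injective on $Y$, so by Lemma \ref{values} the maps $\kappa$ commute with restriction from $X$ to $Y$. Functions on a closed subscheme of an affine scheme extend. Hence $H^*_{\Gm}(X)\to H^*_{\Gm}(Y)$ is surjective. The target is torsion-free over $H^*_{\Gm}(\pt)$, so it surjects onto $H^*(Y)$ by the Gysin sequence.
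\end{proof}

\begin{example}\label{affine}
Let $\Gs$ be simple and simply connected, with highest root $\theta$ and Coxeter number $h$. Let $Y$ be the closure of a $\Gs[[z]]$-orbit in the affine Grassmannian. For large $m$ it carries an action of $\Hs=\Gs(\C[z]/z^m)\rtimes\Gm$, where $\Gm$ rotates the loop. This group satisfies Definition \ref{defpp} with
$$\Ls=\Gs\times\Gm,\qquad\lambda=(2\rho^\vee,2h),\qquad e=\textstyle\sum_\alpha e_\alpha+ze_{-\theta}.$$

The action is regular. Indeed, every point of $Y$ is $u\zeta$, with $u\in\U$ and $\zeta$ one of the finitely many $\Ts$-fixed points. If $e$ vanishes there, then $\Ad_u^{-1}e$ lies in the $\Ts$-stable Lie algebra of the stabiliser of $\zeta$. That algebra then contains all affine simple root spaces, and these generate $\uu$. So $u\zeta=\zeta$.

Now let $M$ be a representation of $\Gs$. For large $l$ and $m$, the spaces $gM[[z]]/z^lM[[z]]$, for $[g]\in Y$, form an $\Hs$-linearised vector bundle. By Riemann--Roch, its Chern character in positive degrees is the integral over $\PP^1$ of the Chern character of the universal bundle with fibre $M$ on $\PP^1\times Y$. These transgressed classes generate the rational cohomology of the affine Grassmannian, which is homotopy equivalent to $\Omega^2B\Gs$ (cf.\ \cite{Bott}). That cohomology surjects onto $H^*(Y)$, so case (2) applies.

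Thus $\Spec H^*_{\Gs\times\Gm}(Y)$ is the reduced zero scheme on $Y$ of the operators
$$\hbar\,z\partial_z+s+ze_{-\theta},$$
where $\hbar\in\C$ and $s$ runs over the Kostant section of $\Gs$.
\end{example}

\begin{example}\label{rational}
The Borel subgroup of $\mathrm{SL}_2$ acts regularly on $(\PP^1)^5$ by $x_i\mapsto t^2x_i+b$. The quadratic form
$$f=\sum_{i\in\Z/5}x_i(x_{i+1}-x_{i+2})$$
is invariant under the translations. It has rank $4$, since its circulant matrix has eigenvalues $0$, $\sqrt5$, $\sqrt5$, $-\sqrt5$, $-\sqrt5$. The closure $Y\subset(\PP^1)^5$ of $\{f=0\}$ is therefore an irreducible regular fourfold. In each standard chart it is defined by an irreducible polynomial of degree at most one in each variable. Every such hypersurface has rational singularities \cite{BMW}.

We claim that $H^5(Y)\ne0$. Consider a cell of $(\PP^1)^5$ on which exactly $j$ coordinates are infinite. Then $Y$ meets it in a hyperplane for $j=1$, misses it for $j=2$, and contains it for $j\ge3$. So $\partial Y=Y\setminus\mathbb A^5$ is paved by affine spaces, and it has the same two-dimensional cells as $(\PP^1)^5$. Hence $H^4(Y)\to H^4(\partial Y)$ is surjective, and $H^5_c(Y\cap\mathbb A^5)$ injects into $H^5(Y)$.

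But $Y\cap\mathbb A^5=\mathbb A^1\times C$, where $C$ is the cone over a smooth quadric surface. The link of $C$ is $S^2\times S^3$, so
$$H^5_c(\mathbb A^1\times C)=H^3_c(C)=H^2(S^2\times S^3)\ne0.$$
The Gysin sequence now shows that $H^*_{\Gm}(Y)$ has either classes of odd degree or torsion. In both cases $I\neq0$, so $H^*_{\Gm}(Y)$ is not isomorphic to $\C[\ZZ^{\mathrm{red}}]$.
\end{example}

\section{Further directions and open problems}

The set of primes in Theorem \ref{main} is optimal, but three questions are not settled here. First, we do not determine for which $\Hs$, $X$ and $R$ the spectral sequence of Theorem \ref{mainstack} degenerates. Second, the two conditions in Theorem \ref{mainsing} are only shown to be sufficient, and it would be good to have an exact criterion in terms of the singularities of $Y$. Third, our treatment of singular varieties uses mixed Hodge theory, and we do not know an integral version of it.

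\end{document}
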